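\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\pu}{{\mathbb{P}^1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\comp}{\mathfrak{ne}}
\newcommand{\Mor}[2]{\mathbf{Hom}_{#1}(\pu,#2)}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\begin{center}
{\large\bf PARTIAL FRACTIONS AND RATIONAL CURVES ON\\[2mm]
MINUSCULE SCHUBERT VARIETIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Consider the Schubert variety of lines in $\p^3$ which meet a given line.
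Its open cell is the space of $2\times2$ matrices with one prescribed entry
equal to zero. If $v,v_1,\dots,v_d$ are such matrices, with $v_1,\dots,v_d$
of rank one, and $a_1,\dots,a_d$ are distinct scalars, then
$$t\longmapsto v+\frac{v_1}{t-a_1}+\cdots+\frac{v_d}{t-a_d}$$
is a rational curve of degree $d$. Each residue $v_j$ is supported either on
the full row or on the full column, so we get $d+1$ families of curves. They
are dense in the irreducible components of the scheme of morphisms of degree
$d$.

We show that the same description holds on every minuscule Schubert variety
$X$. This gives a short proof of the main theorem of N.~Perrin's paper
\cite{P2}. To state it, let $U$ be the dense orbit of $\Stab(X)$ in $X$ and
let $D_1,\dots,D_r$ be the Schubert divisors of $X$. For $\alpha\in A_1(X)$,
let $\comp(\alpha)\subset\pic(U)^\vee$ be the set of classes of the morphisms
$\pu\to U$ whose class in $X$ is $\alpha$. The ground field $k$ is
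algebraically closed, of any characteristic.

\begin{theo}[Perrin]\label{main}
Let $X$ be a minuscule Schubert variety and let $\alpha\in A_1(X)$ have
degree $d$. The irreducible components of $\Mor{\alpha}{X}$ are indexed by
$\comp(\alpha)$: the component attached to $\beta$ is the closure of
$\Mor{\beta}{U}$. Moreover, intersection with $D_1,\dots,D_r$ identifies
$\comp(\alpha)$ with
$$\{(b_1,\dots,b_r)\in\N^r\ :\ b_1+\cdots+b_r=d\}.$$
\end{theo}

The text is organised as follows. Section \ref{prelim} recalls the classes of
curves which appear in the statement. Section \ref{minuscule} describes the
divisors of $X$ and the lines through a point of the open cell. In section
\ref{fractions} we view morphisms as rational functions with values in this
cell, and prove that a general one has only simple poles. The theorem is
deduced in section \ref{components}.

The heart of the matter is the statement on simple poles, which we prove by
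induction on $\dim X+d$. The poles of $f$ are the zeros of one coordinate of
$f$, and a copy of $\mathrm{SL}_2$ acting on $X$ moves this coordinate in a
pencil. If a member of the pencil vanishes identically, a translate of $f$
lies in a smaller Schubert variety. If not, a translate of $f$ has one simple
pole (after a small perturbation in positive characteristic). Subtracting the
polar part at this point lowers the degree.

\begin{rema}
(i) The only earlier proof that we know is the one in \cite{P2}; the result
is reformulated in \cite{P3}. That proof lifts curves to a Bott--Samelson
resolution, and moves them off the contracted divisors by attaching
contracted curves and smoothing. It rests on intersection computations, on
root inequalities checked in tables and on results of \cite{P1}. We use none
of these, only the Bruhat decomposition and the weights of a minuscule
representation. We do keep one idea of \cite{P2}, which is to move a curve
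out of a Schubert divisor with a simple root subgroup. The case $X=G/P$, due
to Thomsen \cite{T}, Kim and Pandharipande \cite{KP} and Perrin \cite{P1},
is not assumed.

(ii) The description of rational curves by poles and principal parts is
classical. See Segal \cite{S}, Gravesen \cite{G} and, for smooth varieties
with a free dense orbit of a solvable group, Boyer, Hurtubise and Milgram
\cite{BHM}. Lemma \ref{sum} is an elementary case of this description, and of
the factorisation property of Zastava spaces \cite{BFG}. What we add is the
induction of proposition \ref{dense}, which is insensitive to the
singularities of $X$.

(iii) Lemma \ref{divisors} is well known, see \cite{LMS}. Lines through a
general point of a Schubert variety were studied by Brion and Kannan
\cite{BK}, and lemma \ref{lines} is a variant of their description. We prove
both lemmas.
\end{rema}

\section{Preliminaries}\label{prelim}

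Let $X\subset G/P$ be a minuscule Schubert variety, where $G/P$ is embedded
in a projective space by the ample generator of its Picard group. The theorem
is trivial if $X$ is a point. Otherwise, since $X$ is paved by affine cells,
$A_1(X)$ is generated by the unique Schubert curve, which is a line. A class
$\alpha$ is therefore determined by its degree $d$, and we write
$$M_d=\Mor{\alpha}{X}.$$
We may assume $d\geq0$. As we only study irreducible components, we give
$M_d$ its reduced structure.

The orbit $U$ is smooth and open in $X$. The class of a morphism $f:\pu\to U$
is the linear form $L\mapsto\deg f^*L$ on $\pic(U)$. It is locally constant
in families, and it determines the degree of $f$. Hence
\begin{equation}\label{open}
\mbox{the $\Mor{\beta}{U}$, for $\beta\in\comp(\alpha)$, are disjoint
non-empty open subsets of $M_d$.}
\end{equation}
Other ways of defining $\comp(\alpha)$ are compared in remark \ref{variants}.

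\section{Minuscule Schubert varieties}\label{minuscule}

\subsection{Notation}

As in \cite{P2}, we take $G$ simply laced. Nothing is lost: the minuscule
homogeneous varieties of types $B_n$ and $C_n$ are also minuscule of types
$D_{n+1}$ and $A_{2n-1}$, with the same Schubert varieties. We also take $G$
simply connected. Fix a maximal torus and a Borel subgroup
$T\subset B\subset P$, and normalise the invariant scalar product by
$(\ga,\ga)=2$ for every root $\ga$. We write $\nu\geq\nu'$ if $\nu-\nu'$ is a
sum of positive roots. The following facts are standard, see \cite{J}.

Let $\varpi$ be the minuscule weight defining $P$ and let $E$ be the simple
module of highest weight $\varpi$, so that $G/P\subset\p(E)$. The weights of
$E$ form one orbit of the Weyl group and have multiplicity one. They satisfy
$(\nu,\ga)\in\{-1,0,1\}$ for every root $\ga$. Let $(e_\nu)$ be a basis of
weight vectors, $(p_\nu)$ the dual basis and $x_\nu=[e_\nu]$. The root
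subgroup $U_\ga$ acts on $E$ by
$$u_\ga(c)=1+c\,\xi_\ga,$$
where $\xi_\ga e_\nu$ is a non-zero multiple of $e_{\nu+\ga}$ if
$(\nu,\ga)=-1$, and is zero otherwise. In the first case the closure of
$U_\ga x_\nu$ is the line joining $x_\nu$ and $x_{\nu+\ga}$.

The Schubert cells are the orbits $C_\nu=Bx_\nu$. Put
$$\Phi_\nu=\{\ga>0:(\nu,\ga)=-1\},\qquad V_\nu=k^{\Phi_\nu},\qquad
u(v)=\prod_{\ga\in\Phi_\nu}u_\ga(c_\ga)\quad\mbox{for }v=(c_\ga)\in V_\nu.$$
By the Bruhat decomposition, $v\mapsto u(v)x_\nu$ is an isomorphism from
$V_\nu$ onto $C_\nu$. The sum of two elements of $\Phi_\nu$ has scalar
product $-2$ with $\nu$, so it is not a root. The factors of $u(v)$ therefore
commute, and $u(v+v')=u(v)u(v')$. Expanding the product gives
\begin{equation}\label{cell}
u(v)e_\nu=e_\nu+\sum_{\ga\in\Phi_\nu}c_\ga\,\xi_\ga e_\nu
+(\mbox{terms of degree $\geq2$ in $v$}).
\end{equation}
A term of degree $m$ has a weight $\nu'\geq\nu$ with
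$(\nu',\nu)=(\nu,\nu)-m$, so terms of different degrees have different
weights. In particular, $c_\ga$ is the function $p_{\nu+\ga}/p_\nu$ on
$C_\nu$, up to a non-zero constant.

\subsection{Divisors}

From now on $X$ is the closure of $C=C_\mu$. We set $V=V_\mu$ and
$\partial X=X\setminus C$. Let $\ga_1,\dots,\ga_r$ be the simple roots
belonging to $\Phi_\mu$. Put $\mu_i=\mu+\ga_i=s_{\ga_i}\mu$ and
$D_i=\overline{C_{\mu_i}}$, and let $G_i$ be the subgroup generated by
$U_{\ga_i}$ and $U_{-\ga_i}$.

\begin{lemm}\label{divisors}
{\rm(i)} We have $\partial X=X\cap\{p_\mu=0\}$, and the irreducible
components of this set are the divisors $D_1,\dots,D_r$.

{\rm(ii)} Each $G_i$ stabilises $X$, and $U$ contains $C$ and all the
$C_{\mu_i}$.

{\rm(iii)} The divisors $D_i\cap U$ form a basis of $\pic(U)$.
\end{lemm}

\begin{proof}
(i) By (\ref{cell}), a cell $C_\nu\subset\partial X$ has $\nu>\mu$, so
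$p_\mu$ vanishes on it, while $p_\mu$ vanishes nowhere on $C$. Thus
$\partial X$ is a hyperplane section, and its components are the closures of
the cells of codimension one in $X$.

Let $2\rho$ be the sum of the positive roots. The number $N$ of positive
roots not orthogonal to a weight $\nu$ of $E$ does not depend on $\nu$, and
$(2\rho,\nu)=N-2\dim C_\nu$. Hence the codimension of $C_\nu$ in $X$ is
$(\rho,\nu-\mu)$, the height of $\nu-\mu$. If it is one, then $\nu-\mu$ is a
simple root, and this root lies in $\Phi_\mu$ because $\nu$ and $\mu$ have
the same length. Conversely $x_{\mu_i}\in\overline{U_{\ga_i}x_\mu}\subset X$,
so each $D_i$ is a divisor of $X$.

(ii) The parabolic subgroup $P_i=B\cup Bs_{\ga_i}B$ contains $G_i$, and the
Bruhat relations give $P_ix_\mu=C\cup C_{\mu_i}$. So $X$ is the closure of
this $P_i$-orbit, and both assertions follow.

(iii) The variety $U$ is smooth and $U\setminus\bigcup D_i=C$ is an affine
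space. The $D_i\cap U$ generate $\pic(U)$ because $\pic(C)=0$, and they are
independent because the units on $C$ are constant.
\end{proof}

\subsection{Lines}

Let $\Lambda$ be the closed set of points $y\in\partial X$ such that the line
joining $x_\mu$ and $y$ lies in $X$. It contains $x_{\mu+\ga}$ for every
$\ga\in\Phi_\mu$. Let $B_0\subset B$ be the connected group generated by $T$
and the $U_\delta$ with $\delta>0$ and $(\mu,\delta)=0$. This group fixes
$x_\mu$, so it stabilises $\Lambda$. The orbits
$$O_i=B_0\,x_{\mu_i}\subset\Lambda\cap C_{\mu_i}$$
are irreducible.

\begin{lemm}\label{lines}
The union $O_1\cup\dots\cup O_r$ is dense in $\Lambda$.
\end{lemm}

\begin{proof}
Let $[y]\in\Lambda$. The points $[e_\mu+ty]$ lie in $C$, and their
coordinates in $V$ are linear in $t$. So $e_\mu+ty=u(tv)e_\mu$ for some
$v\in V$. By (\ref{cell}), $y$ involves only the weights $\mu+\ga$ with
$\ga\in\Phi_\mu$, and these all have the same scalar product with $\mu$. Now
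write $[y]=u(w)x_\nu$ with $w=(c_\delta)\in V_\nu$. By (\ref{cell}) again,
$y$ involves the weight $\nu$, and also $\nu+\delta$ whenever
$c_\delta\neq0$. Hence $\nu=\mu+\ga$ for some $\ga\in\Phi_\mu$, and
$c_\delta\neq0$ implies $(\mu,\delta)=0$. That is, $[y]\in B_0x_{\mu+\ga}$.

It remains to put each $x_{\mu+\ga}$ in some $\overline{O_i}$, which we do by
induction on the height of $\ga$. If $\ga$ is simple there is nothing to
prove. Otherwise $\ga$ is a sum of two positive roots, whose scalar products
with $\mu$ must be $-1$ and $0$. So $\ga=\ga'+\delta$ with $\ga'\in\Phi_\mu$
and $U_\delta\subset B_0$. Since $(\mu+\ga',\delta)=(\ga',\delta)=-1$, the
point $x_{\mu+\ga}$ lies in the closure of $U_\delta x_{\mu+\ga'}$.
\end{proof}

\section{Morphisms as rational functions}\label{fractions}

A morphism $f\in M_d$ is given by a vector of polynomials $F\in E[t]$ of
degree $d$, with no zero in $k$ and unique up to a scalar. This makes $M_d$ a
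locally closed subset of the projective space of such vectors. If
$f(\pu)\not\subset\partial X$, the section $f^*p_\mu$ of
$\mathcal{O}_{\pu}(d)$ is non-zero, and we call its zeros the \emph{poles} of
$f$, counted with their multiplicities.

\begin{defi}
A morphism $f\in M_d$ is \emph{transverse} if $f(\pu)\not\subset\partial X$
and all its poles are simple. This is an open condition.
\end{defi}

\subsection{Adding polar parts}

Let $M_d^\circ\subset M_d$ be the open set where $f(\infty)\in C$. Its
elements have the form $t\mapsto u(\vp(t))x_\mu$, where
$\vp\in V\otimes k(t)$ is regular at $\infty$. Conversely, given such a
function $\vp$, let $q_\vp$ be the monic least common denominator of the
coordinates of $u(\vp)e_\mu$. By (\ref{cell}), the roots of $q_\vp$ are the
poles of $\vp$. The vector
$$F_\vp=q_\vp\,u(\vp)e_\mu$$
is polynomial, has no zero and has degree $\deg q_\vp$. It satisfies
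$p_\mu(F_\vp)=q_\vp$. We may thus identify $M_d^\circ$ with the set of $\vp$
regular at $\infty$ such that $\deg q_\vp=d$. Such a $\vp$ is transverse if
and only if $q_\vp$ has simple roots.

\begin{lemm}\label{sum}
If $\vp\in M_d^\circ$ and $\psi\in M_e^\circ$ have no common pole, then
$q_{\vp+\psi}=q_\vp q_\psi$. Addition is a morphism from the open set of such
pairs to $M_{d+e}^\circ$.
\end{lemm}

\begin{proof}
At a point where $\psi$ is regular, so are the matrix $u(\psi)$ and its
inverse $u(-\psi)$. Hence $u(\vp+\psi)e_\mu=u(\psi)u(\vp)e_\mu$ has a pole of
the same order as $u(\vp)e_\mu$ at this point. The same holds with $\vp$ and
$\psi$ exchanged, which proves the formula.

The value of $F_{\vp+\psi}=q_\vp q_\psi\,u(\vp+\psi)e_\mu$ at $t_0\in k$ is a
regular function of $(\vp,\psi)$ on the open set where
$q_\vp(t_0)q_\psi(t_0)\neq0$. Interpolation at $d+e+1$ such points shows that
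the coefficients of $F_{\vp+\psi}$ are regular.
\end{proof}

\subsection{Separating the poles}

\begin{prop}\label{dense}
The transverse morphisms are dense in $M_d$.
\end{prop}

\begin{proof}
We argue by induction on $\dim X+d$. The case $d=0$ says that $C$ is dense in
$X$. So let $d>0$ and $f\in M_d$; then $\dim X>0$ and $r\geq1$. Let $Z$ be
the closure of the set of transverse morphisms. As the closure of an open
set, $Z$ is a union of irreducible components of $M_d$. It is therefore
stable under the connected groups $B$, $G_i$ and $\mathrm{Aut}(\pu)$. We show
that $f\in Z$.

\medskip\noindent
\emph{First case: $f(\pu)\subset\partial X$.} Then $f$ maps to some $D_i$. By
induction applied to $D_i$, it lies in the closure of the set of
$g:\pu\to D_i$ of degree $d$ such that $g^*p_{\mu_i}$ is non-zero with simple
zeros. A representative of $s_{\ga_i}$ in $G_i$ exchanges $p_{\mu_i}$ and
$p_\mu$ up to scalars, so it sends each such $g$ to a transverse morphism to
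$X$. Hence these $g$ lie in $Z$, and so does $f$.

\medskip\noindent
\emph{Second case: $f$ has at least one simple pole.} After reparametrising,
$f$ is an element $\vp$ of $M_d^\circ$ and $q_\vp$ has a simple root $a$.
Write $\vp=\vp_1+\vp_2$, where $\vp_1$ is the polar part of $\vp$ at $a$. By
lemma \ref{sum} we have $q_{\vp_1}=t-a$, and $\vp_2$ belongs to the open set
of $\psi\in M_{d-1}^\circ$ with no pole at $a$. By induction, the transverse
$\psi$ are dense in this open set. The morphism $\psi\mapsto\vp_1+\psi$ sends
them to transverse elements of $M_d$, and it sends $\vp_2$ to $f$. Hence
$f\in Z$.

\medskip\noindent
\emph{General case.} By the first case we may assume that $f$ meets $C$.
Using $\mathrm{Aut}(\pu)$ and $B$, we may then assume that
$f(\infty)=x_\mu$. Put
$$q=p_\mu(F),\qquad p=p_{\mu_1}(F),\qquad\mbox{so that }\deg p<\deg q=d.$$
If $p=0$, the translate of $f$ by $s_{\ga_1}$ maps to $\partial X$, and the
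first case applies. Suppose that $p\neq0$, so that $q/p$ is not constant.
Normalise $u_{-\ga_1}$ by $\xi_{-\ga_1}e_{\mu_1}=e_\mu$. Then $u_{-\ga_1}(c)$
replaces the pair $(q,p)$ by $(q+cp,p)$.

Assume that $(q/p)'\neq0$, which is automatic in characteristic zero. Choose
$a\in k$ with $p(a)\neq0$ and $(q/p)'(a)\neq0$, and put $c=-q(a)/p(a)$. Then
$q+cp$ has a simple root at $a$. The second case gives
$u_{-\ga_1}(c)f\in Z$, hence $f\in Z$.

Finally, if $(q/p)'=0$, consider for $\varepsilon\in k$ the vector
$$F_\varepsilon=u_{-\ga_1}(\varepsilon t)F=F+\varepsilon t\,\xi_{-\ga_1}F.$$
It has no zero in $k$ and defines a morphism $f_\varepsilon$ to $X$. The
leading coefficient of $F$ is a multiple of $e_\mu$, which is killed by
$\xi_{-\ga_1}$. So $F_\varepsilon$ has degree at most $d$, with equality for
all but at most one $\varepsilon$. For $f_\varepsilon$ the quotient $q/p$
becomes $q/p+\varepsilon t$, whose derivative is $\varepsilon$. The previous
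paragraph used only that this derivative is non-zero, so it gives
$f_\varepsilon\in Z$ for all but finitely many $\varepsilon$. As $Z$ is
closed, $f=f_0\in Z$.
\end{proof}

\section{The irreducible components}\label{components}

For $Y\subset\p(E)$, write $\widehat Y\subset E\setminus\{0\}$ for the cone
over $Y$. An element $\vp\in M_1^\circ$ with $\vp(\infty)=0$ and with its
pole at $a$ parametrises a line through $x_\mu$. These elements are exactly
the $\vp_{a,y}$ given by
$$F_{\vp_{a,y}}=(t-a)e_\mu+y,\qquad y\in\widehat\Lambda.$$

\begin{proof}[Proof of theorem \ref{main}]
Let $A\subset k^d$ be the open set of $d$-tuples with distinct entries. By
lemma \ref{sum} there is a morphism
$$\sigma:V\times A\times\widehat\Lambda^{\,d}\longrightarrow M_d^\circ,\qquad
(v,(a_j),(y_j))\longmapsto v+\vp_{a_1,y_1}+\cdots+\vp_{a_d,y_d}.$$
By the same lemma, the polar parts of a transverse element of $M_d^\circ$
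have degree one. Decomposition into partial fractions thus shows that the
image of $\sigma$ is the set of transverse elements of $M_d^\circ$. This set
is dense in $M_d$ by proposition \ref{dense}, because a general
reparametrisation of a transverse morphism lies in $M_d^\circ$.

For $b=(b_1,\dots,b_r)\in\N^r$ with sum $d$, consider the non-empty
irreducible set
$$N_b=\sigma\big(V\times A\times\widehat O_1^{\,b_1}\times\cdots\times
\widehat O_r^{\,b_r}\big).$$
By lemma \ref{lines}, and since $\sigma$ is symmetric in the pairs
$(a_j,y_j)$, the union of the $N_b$ is dense in $M_d$.

Let $f\in N_b$. It maps every point other than the $a_j$ to $C$. If
$[y_j]\in O_i$, then
$$f(a_j)=u(w)[y_j]\in C_{\mu_i},\qquad\mbox{where }
w=v+\sum_{l\neq j}\vp_{a_l,y_l}(a_j).$$
So $f(\pu)\subset U$ by lemma \ref{divisors}. The point $f(a_j)$ lies on
$D_i$ and on no other Schubert divisor. Since $p_\mu$ vanishes on $D_i$ and
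$f^*p_\mu$ has a simple zero at $a_j$, the divisor $f^*D_i$ has multiplicity
one at $a_j$. Hence $\deg f^*D_i=b_i$ for all $i$. Identifying $\pic(U)^\vee$
with $\Z^r$ by lemma \ref{divisors}~(iii), we obtain
$$b\in\comp(\alpha)\qquad\mbox{and}\qquad N_b\subset\Mor{b}{U}.$$

Now let $\beta\in\comp(\alpha)$. By (\ref{open}), the dense set
$\bigcup_bN_b$ meets $\Mor{\beta}{U}$ in a non-empty dense subset, and only
the term $b=\beta$ can contribute. So $\beta$ is one of the $b$, and
$\Mor{\beta}{U}$ is irreducible. The $\Mor{\beta}{U}$ are thus disjoint
irreducible open subsets of $M_d$ with dense union. Their closures are
therefore distinct, and are all the irreducible components of $M_d$.
\end{proof}

\begin{rema}\label{variants}
(i) The proof uses only that $U$ is a smooth open subset of $X$ containing
$C$ and the $C_{\mu_i}$. One may therefore define $\comp(\alpha)$ with the
smooth locus of $X$ instead. In fact the smooth locus equals $U$, by Brion
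and Polo \cite{BP}.

(ii) In \cite[\S1]{P2} the set $\comp(\alpha)$ is also defined using all
complete curves in $U$, rational or not. This gives the same set. Indeed, an
irreducible complete curve in $U$ has a translate under the connected group
$\Stab(X)$ which meets $C$, so its class lies in $\N^r$. By the theorem,
every element of $\N^r$ is the class of a morphism $\pu\to U$.
\end{rema}

\begin{exem}
For a Schubert variety in a Grassmannian, $V$ is the space of matrices
supported on a Young diagram, and the coordinates of $u(v)e_\mu$ are the
minors of $v$, up to sign. The functions $\vp_{a,y}$ are the $v/(t-a)$ with
$v$ of rank one. Such a matrix is supported on one of the $r$ maximal
rectangles of the diagram. A component of $M_d$ is obtained by choosing how
many of the $d$ residues go to each rectangle, and there are
$\binom{d+r-1}{d}$ choices.
\end{exem}

\begin{small}
\begin{thebibliography}{BHM}

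\bibitem[BHM]{BHM} \textit{Charles P. Boyer, Jacques C. Hurtubise and
R. James Milgram}: Stability theorems for spaces of rational curves.
arXiv:math/9903099.

\bibitem[BFG]{BFG} \textit{Alexander Braverman, Michael Finkelberg and Dennis
Gaitsgory}: Uhlenbeck spaces via affine Lie algebras. arXiv:math/0301176.

\bibitem[BK]{BK} \textit{Michel Brion and S. Senthamarai Kannan}: Minimal
rational curves on generalized Bott--Samelson varieties. arXiv:1910.06197.

\bibitem[BP]{BP} \textit{Michel Brion and Patrick Polo}: Generic
singularities of certain Schubert varieties. Math. Z. 231 (1999), 301--324.

\bibitem[G]{G} \textit{Jens Gravesen}: On the topology of spaces of
holomorphic maps. Acta Math. 162 (1989), 247--286.

\bibitem[J]{J} \textit{Jens Carsten Jantzen}: Representations of algebraic
groups. Second edition, American Mathematical Society (2003).

\bibitem[KP]{KP} \textit{Bumsig Kim and Rahul Pandharipande}: The
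connectedness of the moduli space of maps to homogeneous spaces.
arXiv:math/0003168.

\bibitem[LMS]{LMS} \textit{V. Lakshmibai, C. Musili and C. S. Seshadri}:
Geometry of $G/P$. III. Proc. Indian Acad. Sci. Sect. A Math. Sci. 88 (1979),
93--177.

\bibitem[P1]{P1} \textit{Nicolas Perrin}: Courbes rationnelles sur les
vari\'et\'es homog\`enes. Ann. Inst. Fourier 52 (2002), 105--132.

\bibitem[P2]{P2} \textit{Nicolas Perrin}: Rational curves on minuscule
Schubert varieties. J. Algebra 294 (2005), 431--462. arXiv:math/0407123.

\bibitem[P3]{P3} \textit{Nicolas Perrin}: Small resolutions of minuscule
Schubert varieties. Compositio Math. 143 (2007), 1255--1312.

\bibitem[S]{S} \textit{Graeme Segal}: The topology of spaces of rational
functions. Acta Math. 143 (1979), 39--72.

\bibitem[T]{T} \textit{Jesper Funch Thomsen}: Irreducibility of
$\overline{M}_{0,n}(G/P,\beta)$. Internat. J. Math. 9 (1998), 367--376.

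\end{thebibliography}
\end{small}

\end{document}
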